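\documentclass{article}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{cor}{Corollary}
\newtheorem{lem}{Lemma}
\newcommand{\bC}{{\bf C}}
\newcommand{\bP}{{\bf P}}
\newcommand{\cP}{{\cal P}}
\newcommand{\cO}{{\cal O}}
\newcommand{\db}{\overline{\partial}}
\newcommand{\dbd}{i\partial\overline{\partial}}
\newcommand{\MA}{{\rm MA}}
\newcommand{\Ric}{{\rm Ric}}
\newcommand{\tr}{{\rm tr}\,}
\newcommand{\re}{{\rm Re}\,}
\newcommand{\ch}{{\rm ch}}

\begin{document}

\title{Non-smooth solutions of the Calabi--Yau equation\\ degenerating along a divisor}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

Suppose that $(X,\omega)$ is a compact connected K\"ahler manifold of dimension $n$, and that $s$ is a holomorphic section of a Hermitian line bundle, vanishing transversally on a non-empty divisor $D$. This paper is about the equation
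\begin{equation}\label{yau}
(\omega+\dbd\phi)^{n}=c\,|s|^{2}e^{F+\mu\phi}\,\omega^{n}.
\end{equation}
Here $F$ is a given smooth function and $\mu$ is $0$ or $1$. The unknowns are a constant $c>0$ and a function $\phi$ with $\sup\phi=0$ and $\alpha=\omega+\dbd\phi\geq0$. Yau solved this equation in his paper on the Calabi conjecture \cite{Y}, showing that $\alpha$ is bounded on $X$ and smooth on $X\setminus D$. That leaves the question whether $\alpha$ is smooth across $D$.

There are reasons to expect that it is. It is so when $n=1$, and when $\alpha$ is the pull-back of a K\"ahler metric by a branched covering. It is also so in the explicit examples of Chiang \cite{Ch}, who suggests on that evidence that the solutions are smooth for densities of type $|s|^{2k}$, with $k$ a positive integer. We will show that the answer is nevertheless negative.
\begin{itemize}
\item For {\it every} $(X,\omega,D)$ with $n\geq2$ there is a smooth $F$ for which $\alpha$ is not of class $C^{1}$, so that $\phi$ is not $C^{3}$. If $n\geq3$ this happens for a non-empty {\it open} set of functions $F$ (Theorem 2).
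\item The same failure occurs for K\"ahler--Einstein metrics, of zero or negative Ricci curvature, with cone angle $4\pi$ along a smooth divisor in a complete intersection. There are examples on surfaces, and in each dimension $n\geq4$ there are examples for an open set of divisors in a linear system (Theorem 3).
\end{itemize}
The reason is topological. If $\alpha$ is $C^{1}$, its null vectors form a line bundle over $D$. We prove that this bundle cannot jump when the data vary, although the potentials are only known to converge uniformly. It then suffices to find data for which the degrees of these bundles are inconsistent.

Three bodies of earlier work are relevant. The first concerns densities $|s|^{2\beta-2}$ with $0<\beta<1$. There the solution has a cone singularity of angle $2\pi\beta$ along $D$, with a complete asymptotic expansion: see Jeffres, Mazzeo and Rubinstein \cite{JMR} and Guenancia and P\u{a}un \cite{GP}. Our equation is the case $\beta=2$, which that theory does not cover.

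The second concerns other degenerate Monge--Amp\`ere equations. Loss of regularity is familiar when the density vanishes identically \cite{BF}, or at an isolated point, as the function $|\xi|^{2+2/n}$ on $\bC^{n}$ shows. (For the real equation see Daskalopoulos and Savin \cite{DS}.) In the other direction, the smoothness theorems of Guan \cite{G} and of Rios, Sawyer and Wheeden \cite{RSW} for the real equation assume that the Hessian has corank at most one. We will see that for (\ref{yau}) the corresponding condition can fail for a whole open set of data.

The third is the source of our analytical method. We use an iteration of Caffarelli's type \cite{C}, together with Savin's small perturbation theorem \cite{S}. Two devices are taken from the work of Sz\'ekelyhidi \cite{Sz} and of Chiu and Sz\'ekelyhidi \cite{CS}: harmonic error terms are absorbed by holomorphic changes of co-ordinates, and barriers prevent errors from concentrating on the singular set. Those papers rely on lower Ricci bounds, which fail here along $D$, and we work instead with a compact family of explicit models.

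Section 2 contains the local perturbation theorem on which everything rests. Its proof uses an approximation by solutions of a linear equation, which is established in Section 3. In Section 4 we introduce the bundle of null lines and prove the result for general $(X,D)$. Section 5 gives the K\"ahler--Einstein examples, and Section 6 lists some things that we have not been able to decide.

\section{A perturbation theorem}

Let $n\geq2$ and write points of $\bC^{n}=\bC^{n-1}\times\bC$ as $\xi=(x,y)$. Until the end of Section 4.1 we use the norm $|\xi|=\max(|x|,|y|)$, with open balls $B_{t}$ and $B=B_{1}$. We write $\MA(u)$ for the determinant of the complex Hessian of $u$. Fix an integer $m\geq1$ and an exponent $\gamma\in(0,1]$. In this section and the next, constants depend only on $n,m,\gamma$ unless otherwise indicated.

For a polynomial $p(y)$ let $\|p\|$ be the sum of the moduli of its coefficients. Let $\cP$ be the compact set of polynomials of degree at most $m$ with $p(0)=0$ and $\|p\|=1$. For $p\in\cP$ put
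$$P(y)=\int_{0}^{y}p,\qquad U_{p}(x,y)=|x|^{2}+|P(y)|^{2}.$$
These are our models. They satisfy $\MA(U_{p})=|p|^{2}$. We say that a plurisubharmonic function $u\in C^{2}(B)$ is {\it $\epsilon$-close to $p$} if $\MA(u)=|s|^{2}e^{F}$, where $s$ is holomorphic, $s(0)=0$, and
$$|u-U_{p}|\leq\epsilon,\qquad |s-p|\leq\epsilon^{2},\qquad |F(\xi)|\leq\epsilon^{2}|\xi|^{\gamma}$$
throughout $B$. No bound on the derivatives of $u$ is assumed.

\begin{thm}
There is an $\epsilon_{0}>0$ such that if $u$ is $\epsilon_{0}$-close to some $p\in\cP$, then the complex Hessian of $u$ at the origin has a null vector $(v,1)$ with $|v|\leq1$.
\end{thm}

For $0<\lambda\leq1/8$ and $p\in\cP$ set
$$\rho=\lambda\,\|p(\lambda\,\cdot)\|,\qquad\text{so that}\qquad\lambda^{m+1}\leq\rho\leq\lambda^{2}.$$
Up to a bounded factor, $\rho$ is the size of $P$ on the disc of radius $\lambda$. We need the following description of $u$ on the box $R=\{|x|\leq2\rho,\ |y|\leq2\lambda\}$.

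\begin{prop}
There is a constant $C_{0}$, independent of $\lambda$, with the following property. Suppose that $u$ is $\epsilon$-close to $p$, where $\epsilon$ is sufficiently small in terms of $\lambda$. Then
\begin{equation}\label{approx}
\Big|\,\frac{u-U_{p}}{\epsilon}-\Big(\ell+2\re\langle a(y),x\rangle+H(x)-(\tr H)|P(y)|^{2}\Big)\Big|\leq C_{0}\lambda\rho^{2}
\end{equation}
on $R$. Here $\ell$ is pluriharmonic, $a$ is a holomorphic map from $\{|y|\leq2\lambda\}$ to $\bC^{n-1}$ with $a(0)=0$ and $|a|\leq C_{0}$, and $H$ is a Hermitian form of norm at most $C_{0}$.
\end{prop}

We postpone the proof to Section 3. The terms involving $a$ and $H$ can be removed by a change of the $x$ co-ordinates, and this gives the inductive step.

\begin{lem}
There are $\lambda\in(0,1/8]$ and $\epsilon_{0}>0$ with the following property. Let $u$ be $\epsilon$-close to $p$, with $\epsilon\leq\epsilon_{0}$. Then there are a number $r\in(0,2\lambda^{2}]$ and a holomorphic map $\Psi:B\to B_{\lambda}$, fixing $0$ and with last component $\lambda y$, such that $r^{-2}u\circ\Psi$ differs by a pluriharmonic function from a function which is $\epsilon/2$-close to an element of $\cP$.
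\end{lem}

To prove this take $\ell,a,H$ from Proposition 1. We write $O_{\lambda}$ when the implied constant may depend on $\lambda$. Let $T$ be the positive Hermitian matrix with $|Tx|^{2}=|x|^{2}+\epsilon H(x)$, and let $\tau=\det T$. Then $\tau^{-2}=1-\epsilon\,\tr H+O(\epsilon^{2})$, so (\ref{approx}) says that on $R$
\begin{equation}\label{square}
u-\epsilon\ell=|Tx+\epsilon a(y)|^{2}+\tau^{-2}|P(y)|^{2}+O(\lambda\rho^{2}\epsilon)+O(\epsilon^{2}).
\end{equation}
For $|y|\leq2$ put $\sigma(y)=s(-\epsilon T^{-1}a(\lambda y),\lambda y)$, and let $q$ be the Taylor polynomial of $\sigma$ of degree $m$. Thus $q(0)=0$. The holomorphic function $E=s-p$ is bounded by $\epsilon^{2}$ on $B$, so
$$\sigma(y)=p(\lambda y)+E(0,\lambda y)+O(\epsilon^{3}).$$
By Cauchy's estimates,
\begin{equation}\label{taylor}
\|q-p(\lambda\,\cdot)\|=O(\epsilon^{2}),\qquad \sup_{|y|\leq1}|\sigma-q|=O(\lambda^{m+1}\epsilon^{2}+\epsilon^{3}).
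\end{equation}
In particular $\|q\|\geq\lambda^{m}/2$ for small $\epsilon$. Now define
$$\tilde p=\frac{q}{\|q\|},\qquad r=\frac{\lambda\|q\|}{\tau},\qquad \Psi(x,y)=\Big(T^{-1}\big(rx-\epsilon a(\lambda y)\big),\ \lambda y\Big).$$
We have $r=\rho\,(1+O_{\lambda}(\epsilon))$. So for small $\epsilon$ we get $r\leq2\lambda^{2}$ and $\Psi(B)\subset R\cap B_{\lambda}$. By the Schwarz lemma, $|\Psi(\xi)|\leq\lambda|\xi|$.

Let $\tilde u=r^{-2}(u-\epsilon\ell)\circ\Psi$. The Jacobian of $\Psi$ is $r^{n-1}\lambda/\tau$, so
$$\MA(\tilde u)=|\tilde s|^{2}e^{\tilde F},\qquad \tilde s=\frac{s\circ\Psi}{\|q\|},\qquad \tilde F=F\circ\Psi.$$
There are three inequalities to check.
\begin{itemize}
\item The derivative of $P(\lambda y)/(r\tau)$ is $p(\lambda y)/\|q\|=\tilde p(y)+O_{\lambda}(\epsilon^{2})$. Hence (\ref{square}) gives $|\tilde u-U_{\tilde p}|\leq C\lambda\epsilon+O_{\lambda}(\epsilon^{2})$.
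\item The $x$-derivatives of $s$ are $O(\epsilon^{2})$ on $R$, so $|s\circ\Psi-\sigma|\leq Cr\epsilon^{2}$. With (\ref{taylor}) this gives $|\tilde s-\tilde p|\leq C\lambda\epsilon^{2}+O_{\lambda}(\epsilon^{3})$.
\item We have $|\tilde F(\xi)|\leq\lambda^{\gamma}\epsilon^{2}|\xi|^{\gamma}$.
\end{itemize}
Choose $\lambda$ so that $C\lambda\leq1/8$ and $\lambda^{\gamma}\leq1/4$, and then choose $\epsilon_{0}$ small. Then $\tilde u$ is $\epsilon/2$-close to $\tilde p$, which proves the Lemma.

\

We can now prove Theorem 1. Apply the Lemma $k$ times and compose the maps. We get a holomorphic map $\Phi_{k}:B\to B_{\lambda^{k}}$, with last component $\lambda^{k}y$, such that
$$u\circ\Phi_{k}=r_{k}^{2}u_{k}+\text{(pluriharmonic)},\qquad r_{k}\leq(2\lambda^{2})^{k},$$
where the $u_{k}$ are plurisubharmonic and uniformly bounded. Write $\Phi_{k}(0,y)=\lambda^{k}(Q_{k}(y),y)$, so $|Q_{k}|\leq1$. The Laplacians of the bounded subharmonic functions $u_{k}(0,\cdot)$ have bounded integrals over $\{|y|<1/2\}$. Therefore, if ${\cal H}_{\xi}$ denotes the complex Hessian of $u$ at $\xi$, regarded as a Hermitian form,
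$$\int_{|y|<1/2}{\cal H}_{\Phi_{k}(0,y)}\big(Q_{k}'(y),1\big)\leq C\lambda^{-2k}r_{k}^{2}\leq C(2\lambda)^{2k}.$$
A subsequence of the $Q_{k}$ converges on compact sets to a holomorphic map $Q$ with $|Q|\leq1$. Since $u$ is $C^{2}$, the non-negative function ${\cal H}_{0}(Q'(y),1)$ has integral zero. So $(Q'(0),1)$ is a null vector of ${\cal H}_{0}$, and $|Q'(0)|\leq1$ by Cauchy's estimate.

\section{Approximation by the linearised equation}

This section is devoted to the proof of Proposition 1. The linearisation of $\MA$ at $U_{p}$ is
$$L_{p}=|p(y)|^{2}\Delta_{x}+\Delta_{y},\qquad \Delta_{x}=\sum_{i}\frac{\partial^{2}}{\partial x_{i}\partial\bar x_{i}},\qquad \Delta_{y}=\frac{\partial^{2}}{\partial y\,\partial\bar y}.$$
This degenerates at the zeros of $p$, which may coalesce as $p$ varies. We need estimates which are uniform over $\cP$.

\begin{lem}
Let $p\in\cP$, and let $h$ be a solution of $L_{p}h=0$ on $B\setminus\{p=0\}$ with $|h|\leq1$. Then $h$ extends smoothly to $B_{3/4}$, and each of its derivatives is bounded there independently of $p$ and $h$.
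\end{lem}

Suppose first that $h$ is smooth on $B$. By compactness of $\cP$ we can choose $t\in[4/5,9/10]$ so that $|p|$ has a fixed positive lower bound on an annulus of fixed width about $\{|y|=t\}$. Over this annulus $L_{p}$ is uniformly elliptic and the usual interior estimates apply. Let $\chi$ be a cut-off function of $x$ alone. The $x$-derivatives of $h$ satisfy the same equation as $h$, so
$$L_{p}\big(\chi^{2}|\nabla_{x}h|^{2}\big)\geq-C|p|^{2}|\nabla_{x}h|^{2},\qquad L_{p}(h^{2})\geq\tfrac12|p|^{2}|\nabla_{x}h|^{2}.$$
Thus $\chi^{2}|\nabla_{x}h|^{2}+2Ch^{2}$ is a subsolution. The weak maximum principle holds because $L_{p}|y|^{2}=1$, and it bounds $\chi\nabla_{x}h$ over $\{|y|\leq t\}$. Repeating the argument on slightly smaller balls in the $x$ variables bounds all the derivatives $\nabla_{x}^{k}h$. The remaining derivatives are estimated inductively from the equations
\begin{equation}\label{slice}
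\Delta_{y}\nabla_{x}^{k}h=-|p|^{2}\Delta_{x}\nabla_{x}^{k}h
\end{equation}
on the discs where $x$ is constant.

In general we first mollify $h$ in the $x$ variables. Then on each such disc $\nabla_{x}^{k}h$ is bounded, and has bounded Laplacian outside a finite set. The singularities are removable, and (\ref{slice}) shows that the mollified function is smooth. The estimates above apply to it, and we pass to the limit.

\begin{lem}
For $h$ as in Lemma 2 there are $\ell,a,H$, as in Proposition 1, such that
$$h=\ell+2\re\langle a(y),x\rangle+H(x)-(\tr H)|P(y)|^{2}+O(\lambda\rho^{2})$$
on $\{|x|\leq3\rho,\ |y|\leq2\lambda\}$. All the constants are independent of $\lambda$.
\end{lem}

Put $h_{0}(y)=h(0,y)$ and $h_{i}(y)=(\partial h/\partial\bar x_{i})(0,y)$. Let $H$ be the complex Hessian of $h$ in the $x$ variables at the origin. Expand $h$ to second order in $x$. The remainder is $O(\rho^{3})$, and replacing the quadratic part by its value at $y=0$ costs $O(\lambda\rho^{2})$. So, up to a pluriharmonic quadratic polynomial,
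$$h=h_{0}(y)+2\re\sum_{i\geq1}h_{i}(y)\bar x_{i}+H(x)+O(\lambda\rho^{2}).$$
On the disc $\{|y|\leq3\lambda\}$ we have $|p|\leq3^{m}\rho/\lambda$. Therefore, by (\ref{slice}),
\begin{align*}
\Delta_{y}h_{i}&=O(\rho^{2}/\lambda^{2}),\\
\Delta_{y}\big(h_{0}+(\tr H)|P|^{2}\big)&=|p|^{2}\big(\Delta_{x}h(0,0)-\Delta_{x}h(0,y)\big)=O(\rho^{2}/\lambda).
\end{align*}
Compare each of these functions with the harmonic function having the same boundary values on this disc. We find that $h_{0}+(\tr H)|P|^{2}$ is harmonic up to $O(\lambda\rho^{2})$. Likewise $h_{i}=a_{i}+\overline{b_{i}}+O(\rho^{2})$, where $a_{i},b_{i}$ are holomorphic, $a_{i}(0)=0$, and $|a_{i}|\leq C$ on $\{|y|\leq2\lambda\}$. The terms $\re(\overline{b_{i}}\,\bar x_{i})$ are pluriharmonic, and the Lemma follows.

\

The link with the nonlinear equation is the following compactness statement.

\begin{lem}
Let $u_{j}$ be $\epsilon_{j}$-close to $p_{j}$, where $\epsilon_{j}\to0$ and $p_{j}\to p$. Then a subsequence of $v_{j}=(u_{j}-U_{p_{j}})/\epsilon_{j}$ converges uniformly on $\overline{B}_{1/2}$ to a function $h$ as in Lemma 2.
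\end{lem}

We use Savin's theorem \cite{S} in the following form. If $|\zeta|^{2}+w$ is a continuous plurisubharmonic solution of $\MA=1$ on a Euclidean ball, and $\sup|w|$ is small enough, then the $C^{2,1/2}$ norm of $w$ on a smaller ball is at most $C\sup|w|$. (To fit Savin's setting, let $G(D^{2}w)$ be the number $t$ for which $(1-t)I+(w_{i\bar j})$ is positive with determinant $1$. This operator is elliptic, and it is smooth and uniformly elliptic near $0$. By \cite{EGZ2}, $w$ is a viscosity solution of $G=0$. Savin's theorem makes $w$ small in $C^{2,1/2}$, and the Schauder estimates then give the linear bound.)

Near a point where $p\neq0$, use $\zeta=(x,P_{j}(y))$ as co-ordinates. Then $U_{p_{j}}$ is the Euclidean potential and the equation reads $\MA(u_{j})=1+O(\epsilon_{j}^{2})$. On a small fixed ball, let $\hat u_{j}$ be the Bedford--Taylor solution \cite{BT} of $\MA=1$ with the same boundary values as $u_{j}$. Comparison with $(1\pm C\epsilon_{j}^{2})\hat u_{j}\mp C'\epsilon_{j}^{2}$ shows that $u_{j}-\hat u_{j}=O(\epsilon_{j}^{2})$. Now apply Savin's theorem to $\hat u_{j}$. We conclude that a subsequence of $v_{j}$ converges, locally uniformly on $B\setminus\{p=0\}$, to a solution of $L_{p}h=0$ with $|h|\leq1$. By Lemma 2, $h$ extends smoothly to $B_{3/4}$.

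It remains to consider a point $(x_{0},y_{0})\in\overline{B}_{1/2}$ with $p(y_{0})=0$. Write $h_{*}=h(x_{0},y_{0})$ and let $\eta>0$. Choose $\delta\leq1/8$ so that $|h-h_{*}|\leq\eta$ within distance $\delta$ of this point. Put $A=2/\delta^{2}$ and
$$W_{j}=A|x-x_{0}|^{2}-nA|P_{j}(y)-P_{j}(y_{0})|^{2}-|y-y_{0}|^{2}.$$
Choose $\delta'\leq\delta$ so that $(nA+1)\delta'^{2}\leq\eta$ and $p$ has no zero on $\{|y-y_{0}|=\delta'\}$. Let $V=\{|x-x_{0}|\leq\delta,\ |y-y_{0}|\leq\delta'\}$. Since $|p_{j}|\leq1$, we have $W_{j}\geq A|x-x_{0}|^{2}-\eta$ on $V$. We claim that for large $j$
\begin{equation}\label{barrier}
|v_{j}-h_{*}|\leq W_{j}+3\eta\quad\text{on }V.
\end{equation}
This holds where $|x-x_{0}|=\delta$, because $|v_{j}-h_{*}|\leq2$. It holds where $|y-y_{0}|=\delta'$ by the convergence already proved. For the interior we compute
$$\MA(U_{p_{j}}\pm\epsilon_{j}W_{j})=(1\pm\epsilon_{j}A)^{n-1}\Big((1\mp n\epsilon_{j}A)|p_{j}|^{2}\mp\epsilon_{j}\Big).$$
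So for large $j$ the function $U_{p_{j}}-\epsilon_{j}W_{j}$ is plurisubharmonic, and
$$\MA(U_{p_{j}}+\epsilon_{j}W_{j})\leq|p_{j}|^{2}-\epsilon_{j},\qquad \MA(U_{p_{j}}-\epsilon_{j}W_{j})\geq|p_{j}|^{2}+\epsilon_{j}/2.$$
On the other hand $\MA(u_{j})=|p_{j}|^{2}+O(\epsilon_{j}^{2})$. The determinant is monotone on semipositive matrices, so $v_{j}-W_{j}$ has no interior maximum and $v_{j}+W_{j}$ has no interior minimum. This proves (\ref{barrier}). It follows that $|v_{j}-h|\leq5\eta$, for large $j$, on a neighbourhood of $(x_{0},y_{0})$ which does not depend on $j$. A finite covering finishes the proof of Lemma 4.

\

To deduce Proposition 1, let $C_{0}$ be twice the largest of the constants in Lemma 3, and fix $\lambda$. If the Proposition failed there would be counterexamples $u_{j}$ with $\epsilon_{j}\to0$ and $p_{j}\to p$. Take $h$ from Lemma 4 and $\ell,a,H$ from Lemma 3. The numbers $\rho_{j}$ tend to $\rho>0$, and $P_{j}\to P$. So (\ref{approx}) holds for $u_{j}$, with these $\ell,a,H$, far enough along the subsequence. This is a contradiction.

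\section{Application to Yau's equation}

\subsection{Null lines}

Let $\alpha$ be a closed semipositive $(1,1)$-form defined near a point $o$. We identify it with a matrix of functions, so that $\dbd u$ corresponds to the complex Hessian of $u$. Call $\alpha$ {\it admissible} at $o$ if it is of class $C^{1}$ and
$$\det\alpha=|s|^{2}e^{F},$$
where $F$ is Lipschitz and $s$ is holomorphic, with $s(o)=0$ and $ds(o)\neq0$. This does not depend on the co-ordinates. We write $D=\{s=0\}$.

\begin{lem}
If $\alpha$ is admissible at $o$ then its null space at $o$ is a line.
\end{lem}

Otherwise we could choose co-ordinates in which two diagonal entries of $\alpha$ vanish at $o$. These entries are non-negative $C^{1}$ functions, so their derivatives vanish there too. By Hadamard's inequality $|\xi|^{-2}\det\alpha$ would tend to $0$ at $o$, and this is false along a line transverse to $D$.

Thus an admissible form defines a continuous line bundle $K$ over $D$, contained in the restriction of the ambient tangent bundle. Call co-ordinates $(x,y)$ centred at $o$ {\it adapted} if $\partial/\partial y$ spans $K_{o}$. Write $g=(\alpha_{x_{i}\bar x_{j}})$ and $b=(\alpha_{y\bar x_{j}})$. Then $g$ is positive near $o$, $b(o)=0$, and
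\begin{equation}\label{schur}
\alpha_{y\bar y}=b\,g^{-1}b^{*}+\frac{|s|^{2}e^{F}}{\det g}.
\end{equation}
Since $\alpha$ is closed, $\partial b_{j}/\partial\bar y=\partial\alpha_{y\bar y}/\partial\bar x_{j}$. Hence
\begin{equation}\label{dbar}
\Big|\frac{\partial b}{\partial\bar y}\Big|\leq C\,(|b|+|s|).
\end{equation}
We will use the changes of co-ordinates $x=x'+\kappa y^{k+1}$, where $k\geq1$ and $\kappa\in\bC^{n-1}$ is a row vector. The new co-ordinates are adapted, and the effect on the restrictions to the $y$-axis is
\begin{equation}\label{shear}
\begin{split}
b(0,y)&\mapsto b(0,y)+(k+1)y^{k}\kappa\,g(o)+O(|y|^{k+1}),\\
s(0,y)&\mapsto s(\kappa y^{k+1},y).
\end{split}
\end{equation}

We say that an admissible form has {\it finite type} at $o$ if there are adapted co-ordinates in which $s(0,y)$ has a zero of finite order $m$ and $b(0,y)=O(|y|^{m-1/2})$.

\begin{lem}
An admissible form $\alpha$ has finite type at $o$ in each of the following cases.
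\begin{enumerate}
\item The line $K_{o}$ is transverse to $D$.
\item Near $o$, $\alpha$ is the pull-back of a K\"ahler form by a finite holomorphic map between $n$-folds.
\item $n=2$, and $o$ lies on a compact connected curve $D$, at every point of which $\alpha$ is admissible, with $\int_{D}\alpha>0$.
\end{enumerate}
\end{lem}

In the first case we take $m=1$. In the second, the derivative of the map has rank $n-1$ at $o$, so the map is $(x,y)\mapsto(x,\pi(x,y))$ in suitable co-ordinates. Then $s$ is a unit times $\partial\pi/\partial y$, and $b=O(|s|)$. By finiteness $s(0,y)$ does not vanish identically.

In the third case we may suppose that $K_{o}$ is tangent to $D$, and take adapted co-ordinates with $s=x$. On $D$, (\ref{dbar}) gives $\partial b/\partial\bar y=\theta b$ with $\theta$ bounded. We use the classical similarity principle. Solve $\partial w/\partial\bar y=\theta$, with $w$ H\"older continuous of exponent $1/2$. Then $e^{-w}b$ is holomorphic. So either $b$ vanishes on $D$ near $o$, or
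$$b(0,y)=b_{k}y^{k}+O(|y|^{k+1/2}),\qquad b_{k}\neq0,\quad k\geq1.$$
By (\ref{schur}), the zeros of $b$ on $D$ are those of $\alpha|_{D}$. This dichotomy, applied at every zero of $\alpha|_{D}$, shows that the interior of its zero set is closed in $D$. The interior is therefore empty, since $\int_{D}\alpha>0$, and the second alternative holds. Now use (\ref{shear}) to cancel $b_{k}y^{k}$. This requires $\kappa\neq0$, so in the new co-ordinates $s(0,y)$ has order $m=k+1$, while $b(0,y)=O(|y|^{m-1/2})$. This proves the Lemma.

\

We can now put Theorem 1 in the form that we need.

\begin{prop}
Let $\alpha$ have finite type at $o$. On a fixed neighbourhood of $o$ let $\alpha_{j}=\alpha+\dbd\psi_{j}$ be semipositive, where the $\psi_{j}$ are $C^{2}$ and tend uniformly to $0$. Suppose that $\det\alpha_{j}=|s_{j}|^{2}e^{F_{j}}$, where the $s_{j}$ are holomorphic, $s_{j}\to s$ and $F_{j}\to F$ uniformly, and the $F_{j}$ are bounded in $C^{0,\gamma}$. If $o_{j}\to o$ and $s_{j}(o_{j})=0$, then there are null lines of $\alpha_{j}$ at $o_{j}$ which converge to $K_{o}$.
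\end{prop}

Take co-ordinates as in the definition of finite type. By (\ref{dbar}), the function $b(0,y)/y^{m}$ and its $\bar y$-derivative are both $O(|y|^{-1/2})$ on a punctured disc. So its distributional $\bar y$-derivative on the whole disc is in $L^{3}$, and the function is continuous at $0$. Applying (\ref{shear}) with $k=m$, we arrange that $b(0,y)/y^{m}\to0$ as $y\to0$. This does not alter the order of $s(0,y)$. After linear changes of $x$ and of $y$, and moving a constant from $e^{F}$ into $s$, we also have
$$g(o)=I,\qquad F(o)=0,\qquad s(0,y)=y^{m}+O(|y|^{m+1}).$$

Let $\delta_{t}(x,y)=(t^{m+1}x,ty)$ and $\alpha^{t}=t^{-2m-2}\delta_{t}^{*}\alpha$. The quantities $g,b,s,F$ for $\alpha^{t}$ are
$$g\circ\delta_{t},\qquad t^{-m}\,b\circ\delta_{t},\qquad s^{t}=t^{-m}\,s\circ\delta_{t},\qquad F\circ\delta_{t}.$$
As $t\to0$ these converge, locally uniformly on $\bC^{n}$, to $I$, $0$, $y^{m}$ and $0$. (For the second we use the fact that $b$ is Lipschitz in $x$.) By (\ref{schur}), $\alpha^{t}\to\dbd U_{p}$ locally uniformly, where $p=y^{m}$. A uniformly small closed $(1,1)$-form on a ball has a uniformly small potential on a smaller ball, by the Poincar\'e lemma and interior estimates for $\db$. So there are potentials $u^{t}$ for $\alpha^{t}$ which tend to $U_{p}$ uniformly on $B_{2}$. They are $C^{2}$, because their Laplacians are $C^{1}$.

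Fix any $t$ so small that on $B_{2}$ we have $|u^{t}-U_{p}|\leq\epsilon_{0}/2$ and $|s^{t}-p|\leq\epsilon_{0}^{2}/2$, and the H\"older seminorms of all the $F_{j}\circ\delta_{t}$ are at most $\epsilon_{0}^{2}$. Pull back $t^{-2m-2}\alpha_{j}$ by $\xi\mapsto o_{j}+\delta_{t}\xi$, and move the constant $e^{F_{j}(o_{j})}$, which tends to $1$, into $s_{j}$. As $j\to\infty$ the resulting potentials and holomorphic functions tend to $u^{t}$ and $s^{t}$, uniformly on $B$. So for large $j$ these potentials are $\epsilon_{0}$-close to $p$. By Theorem 1, $\alpha_{j}$ has a null vector $(t^{m}v,1)$ at $o_{j}$, with $|v|\leq1$. Since $t$ can be taken as small as we please, the Proposition follows.

\subsection{The global problem}

Return to the compact manifold $(X,\omega)$. For a continuous function $f\geq0$, not identically zero, the equation
\begin{equation}\label{weak}
(\omega+\dbd\phi)^{n}=c\,fe^{\mu\phi}\omega^{n},\qquad\sup\phi=0,
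\end{equation}
has a unique solution $(\phi,c)$ with $\phi$ continuous and $\omega$-plurisubharmonic. This is due to Ko\l odziej \cite{K1,K2}; for $\mu=1$ see \cite{EGZ1}. When $f=|s|^{2}e^{F}$ it is Yau's solution. Further, there is a $\gamma>0$ such that a uniform bound on the right hand side of (\ref{weak}) gives a bound on $\phi$ in $C^{0,\gamma}$ \cite{K3}.

Suppose that $f_{j}$ is a uniformly bounded sequence of such functions, converging to $f$ in $L^{1}$. The solutions $\phi_{j}$ are bounded in $L^{1}$ by their normalisation, so the constants $c_{j}$ are bounded by Jensen's inequality. Hence the $\phi_{j}$ are bounded in $C^{0,\gamma}$. Any uniform limit solves (\ref{weak}), so by uniqueness $\phi_{j}\to\phi$ uniformly and $c_{j}\to c$. Write $\alpha_{j}$ and $\alpha$ for the corresponding forms.

\begin{cor}
In this situation let $s_{j}\to s$ be holomorphic sections of a fixed Hermitian line bundle. Let $\Sigma$ be a closed oriented real surface in $\{s=0\}$, along which $ds\neq0$, and let $\Sigma_{j}\subset\{s_{j}=0\}$ be copies of $\Sigma$ converging to it. Suppose that
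\begin{itemize}
\item near $\Sigma$ we have $f_{j}=|s_{j}|^{2}e^{F_{j}}$, where the $F_{j}$ converge uniformly and have bounded Lipschitz constants;
\item $\alpha$ is admissible and of finite type at each point of $\Sigma$;
\item each $\phi_{j}$ is $C^{2}$, and the null spaces of $\alpha_{j}$ form a line bundle $K_{j}$ along $\Sigma_{j}$.
\end{itemize}
Then $\deg K_{j}|_{\Sigma_{j}}=\deg K|_{\Sigma}$ for large $j$.
\end{cor}

The surfaces $\Sigma_{j}$ exist by the implicit function theorem. The functions $F_{j}+\mu\phi_{j}+\log c_{j}$ converge uniformly and are bounded in $C^{0,\gamma}$ near $\Sigma$. So Proposition 2 applies to any convergent sequence of points of the $\Sigma_{j}$. By compactness $K_{j}|_{\Sigma_{j}}$ converges uniformly to $K|_{\Sigma}$, and the bundles are isomorphic for large $j$. Notice that by Lemma 5 the third hypothesis holds whenever $\alpha_{j}$ is $C^{1}$.

Here is our main result.

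\begin{thm}
Let $(X,\omega)$ be a compact connected K\"ahler manifold of dimension $n\geq2$, let $D=\{s=0\}$ be a non-empty smooth divisor, and let $\mu\in\{0,1\}$. There is a smooth function $F$ for which the solution $\alpha=\omega+\dbd\phi$ of (\ref{yau}) is not $C^{1}$.

If $n\geq3$, this holds for all $F$ in a non-empty subset of $C^{\infty}(X)$ which is open in the $C^{1}$ topology. For $F$ in this set, either $\phi$ is not $C^{2}$ or $\alpha$ has rank at most $n-2$ at some point of $D$.
\end{thm}

The proof requires some forms whose null lines we know.

\begin{prop}
If $n=2$ there are two smooth semipositive forms in the class $[\omega]$, admissible and of finite type at every point of $D$, for which $\deg K|_{D}$ is $D\cdot D$ and $D\cdot D-1$ respectively.

If $n\geq3$ there are a $2$-sphere $\Sigma$, bounding a ball in $D$, and a smooth semipositive form in $[\omega]$, admissible and of finite type at every point of $\Sigma$, for which $\deg K|_{\Sigma}=\pm1$.
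\end{prop}

We assume this for the moment and prove the Theorem. When $n=2$ put $\Sigma=D$. Each form in Proposition 3 solves (\ref{weak}) for some smooth $f\geq0$, and near $\Sigma$ we have $f=|s|^{2}e^{F_{*}}$ with $F_{*}$ Lipschitz. Let $\theta$ be a cut-off function supported in this neighbourhood and equal to $1$ near $\Sigma$. Let $F_{*,j}$ be mollifications of $F_{*}$, and define smooth functions $F_{j}$ on $X$ by
$$e^{F_{j}}=\theta e^{F_{*,j}}+(1-\theta)\,\frac{f+j^{-1}}{|s|^{2}+j^{-1}}.$$
Then the functions $f_{j}=|s|^{2}e^{F_{j}}$ are uniformly bounded, converge to $f$ in $L^{1}$, and satisfy the first hypothesis of Corollary 1. This remains true if $F_{j}$ is changed by less than $1/j$ in $C^{1}$.

Let $n\geq3$. We claim that for large $j$ the $C^{1}$ ball of radius $1/j$ about $F_{j}$ has the property in the last sentence of the Theorem. If not, we get a sequence of $C^{2}$ solutions whose null spaces form line bundles over the whole of $D$. These bundles have degree $0$ on $\Sigma$, since $\Sigma$ bounds in $D$. This contradicts Corollary 1. By Lemma 5, the solutions for $F$ in this ball are not $C^{1}$.

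Now let $n=2$, and suppose that $\alpha$ is $C^{1}$ for every smooth $F$. Then we have an integer $d(F)=\deg K|_{D}$. Each component of $D$ has positive area, so by Lemma 6 all these forms have finite type along $D$. By Corollary 1, $d$ is continuous along any line segment in $C^{\infty}(X)$, and so it is constant. But Corollary 1, applied to the approximations of our two forms, shows that $d$ takes both the values $D\cdot D$ and $D\cdot D-1$. This contradiction proves Theorem 2.

\subsection{Inserting a cusp}

We now prove Proposition 3. Choose co-ordinates $\xi=(z,y,v)\in\bC\times\bC\times\bC^{n-2}$ about a point $o\in D$, defined on a neighbourhood of the closed Euclidean unit ball, with $D=\{z=0\}$. The Whitney cusp is the finite map
$$\pi(z,y,v)=(x,\ xy-y^{3}/3,\ v),\qquad x=z+y^{2}.$$
Its Jacobian is $z$, and along $D$ the kernel of $d\pi$ is spanned by
\begin{equation}\label{kernel}
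\frac{\partial}{\partial y}-2y\frac{\partial}{\partial z}.
\end{equation}
Let $\chi$ be a smooth convex function on the line, zero on $(-\infty,0]$ and with $\chi'>0$ on $(0,\infty)$. For small $\eta>0$ put
$$u=|\pi|^{2}+\chi(|\xi|^{2}-\eta^{2}),\qquad Z=\{z=y=0,\ |v|\leq\eta\}.$$
Then $u$ is plurisubharmonic and $\MA(u)\geq|z|^{2}$, with equality for $|\xi|<\eta$. The restriction of $u$ to $D$ is strictly plurisubharmonic outside $Z$. If $n\geq3$ define
$$\Sigma=\{z=0,\ \ v=(t,0,\dots,0)\text{ with $t$ real},\ \ |y|^{2}+(t-\eta)^{2}=\eta^{2}\},$$
and if $n=2$ let $\Sigma=D$. In either case $\Sigma\cap Z=\{o\}$.

We transplant $u$ to $X$ in three steps. We use the standard regularised maximum of two functions, which agrees with the maximum where they differ by at least $1$, and which preserves smoothness and (strict) $\omega$-plurisubharmonicity.

\

{\bf Step 1.} {\it There is a smooth $w$ on $X$ such that $\omega+\dbd w$ equals $\dbd u$ near $Z$, and has positive restriction to $D\setminus Z$.}

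Write $\omega=\dbd\phi_{0}$ on the ball. Let $\psi$ be the function on $D$ obtained by cutting off $\delta\log|\xi|^{2}$ inside the ball. For small $\delta>0$ it is strictly $\omega$-plurisubharmonic on $D\setminus\{o\}$. The function $u-\phi_{0}$ is bounded independently of $\eta$, so we can fix $C$ with $u-\phi_{0}-C<-1$. We then have $u-\phi_{0}-C>\psi+1$ on a neighbourhood of $o$ which does not depend on $\eta$. Take $\eta$ so small that this neighbourhood contains $Z$. Form the regularised maximum of $\psi$ and $u-\phi_{0}-C$ on $D$, understood to be $\psi$ outside the ball. Finally extend it smoothly to $X$, so that it equals $u-\phi_{0}-C$ near $Z$.

\

{\bf Step 2.} Write $M(w)=(\omega+\dbd w)^{n}/\omega^{n}$. Take a cut-off function $\theta$, equal to $1$ near $Z$. We choose its support to lie in the set where $\omega+\dbd w=\dbd u$, and to meet $\Sigma$ only within $\{|\xi|<\eta\}$. Put
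$$G=\theta M(w)+(1-\theta)|s|^{2}.$$
Then $G/|s|^{2}$ has a positive lower bound, and it is smooth near $\Sigma$. We claim: {\it by adding to $w$ a function which is $O(|s|^{2})$ and vanishes near $Z$, we can arrange that}
\begin{equation}\label{jet}
M(w)=G+O(|s|^{3}).
\end{equation}

Suppose inductively that $M(w)-G=O(|s|^{k})$, where $0\leq k\leq2$. Its leading term is a real homogeneous polynomial of degree $k$ on each fibre of the normal bundle $N$ of $D$. Add to $w$ a function with leading term $|z|^{2}h$, where $z$ is a local equation of $D$ and $h$ is another such polynomial. This changes $M(w)$ by
$$J\,\frac{\partial^{2}(|z|^{2}h)}{\partial z\,\partial\bar z}+O(|z|^{k+1}),$$
where $J$ is a positive multiple of the determinant of $(\omega+\dbd w)|_{D}$. The map $h\mapsto\partial_{z}\partial_{\bar z}(|z|^{2}h)$ multiplies $z^{i}\bar z^{j}$ by $(i+1)(j+1)$, and $J>0$ outside $Z$. So over $D\setminus Z$ there is a unique leading term which cancels the error. By uniqueness it is globally defined, and it is zero near $Z$. We realise it by a function on $X$, using a tubular neighbourhood. This completes the induction.

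The form $\omega+\dbd w$ is now semipositive on a neighbourhood of $D$. Near $Z$ it is $\dbd u$. Near any other point of $D$ it is positive on a hyperplane, and has non-negative determinant by (\ref{jet}). A smooth function which is $O(|s|^{3})$ becomes Lipschitz when divided by $|s|^{2}$, so the form is admissible at every point of $\Sigma$.

\

{\bf Step 3.} For small $\delta>0$ the function $\delta\log|s|^{2}$ is $\omega$-plurisubharmonic. Take a tube about $D$ on which $\omega+\dbd w\geq0$, and choose $C$ so that $\delta\log|s|^{2}+C>w+1$ near its boundary. Use the regularised maximum of these two functions inside the tube, and $\delta\log|s|^{2}+C$ outside. This gives a smooth semipositive form $\alpha\in[\omega]$ on $X$, equal to $\omega+\dbd w$ near $D$.

\

At the points of $\Sigma\setminus\{o\}$ the restriction $\alpha|_{D}$ is positive, so $K$ is transverse to $D$. Near $o$, $\alpha$ is pulled back by $\pi$. So $\alpha$ has finite type along $\Sigma$, by Lemma 6. The projection $K\to N$ vanishes on $\Sigma$ only at $o$. By (\ref{kernel}) it is given near there by the function $-2y$, and $y$ is a local co-ordinate on $\Sigma$. With the orientation defined by $y$, we get
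$$\deg K|_{\Sigma}=\deg N|_{\Sigma}-1.$$
This is $D\cdot D-1$ when $n=2$, and it is $-1$ when $n\geq3$. For the other form in the case $n=2$, perform Steps 2 and 3 with $Z$ empty, $w=0$ and $G=|s|^{2}$. Then $K\to N$ is an isomorphism. This proves Proposition 3.

\section{K\"ahler--Einstein examples}

In Theorem 2 we were free to choose $F$. Here we show that the phenomenon also occurs when $F$ is dictated by the geometry.

Let $X$ be a projective manifold with hyperplane class $H$, let $\omega\in2\pi H$, and let $s$ be a non-zero section of $K_{X}-\mu H$. Fix a metric on this line bundle, with curvature form $\Theta$, and choose $F$ with $\dbd F=\Ric(\omega)+\Theta+\mu\omega$. Note that $F$ does not depend on $s$. The solution of (\ref{yau}) satisfies
$$\Ric(\alpha)=-\mu\alpha-2\pi[D].$$
It depends only on $X,H$ and $D$, and we call it the K\"ahler--Einstein form of $(X,D)$, with cone angle $4\pi$. When $\mu=0$, $s$ is a holomorphic $n$-form and $\alpha$ is the Ricci-flat metric whose volume form is a multiple of $s\wedge\bar s$.

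\begin{thm}
Let $\mu\in\{0,1\}$.
\begin{enumerate}
\item There are a smooth complete intersection surface $X\subset\bP^{5}$ of degrees $(4+\mu,2+\mu,3)$ and a smooth curve $D\in|K_{X}-\mu H|$ whose K\"ahler--Einstein form is not $C^{1}$.
\item For each $n\geq4$ there are a smooth complete intersection $X\subset\bP^{n+3}$ of degrees $(n+2+\mu,2,2)$ and a non-empty open set, in the classical topology, of smooth divisors $D\in|K_{X}-\mu H|=|2H|$ whose K\"ahler--Einstein forms are not $C^{1}$.
\end{enumerate}
\end{thm}

Products of the first examples with flat or hyperbolic curves give examples in dimension $3$.

Both parts start from explicit solutions. Suppose that $\pi:X\to Y$ is a finite map onto a projective manifold with $K_{Y}=\cO(\mu)$, and that $\pi^{*}\cO(1)=\cO(1)$. By the theorems of Aubin and Yau \cite{A,Y}, $Y$ has a K\"ahler--Einstein metric $\omega_{Y}$ in $2\pi c_{1}(\cO(1))$. The Jacobian of $\pi$ is a section $s$ of $K_{X}-\mu H$, and $\pi^{*}\omega_{Y}$ is the solution of (\ref{weak}) for $f=|s|^{2}e^{F}$. Its null spaces are the kernels of $d\pi$.

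\subsection{Surfaces with two branched coverings}

Let $Y_{1}\subset\bP^{3}$ be a smooth surface of degree $4+\mu$, and let $Y_{2}\subset\bP^{4}$ be a smooth complete intersection of degrees $(2+\mu,3)$. Both have canonical bundle $\cO(\mu)$. Place $\bP^{3}$ and $\bP^{4}$ disjointly in $\bP^{8}$. The three equations then define the join of $Y_{1}$ and $Y_{2}$, a $5$-fold. The complement $V$ of $Y_{1}\cup Y_{2}$ in the join is smooth, and the projections $V\to Y_{i}$ are submersions. Cutting by three general linear forms, we get a smooth compact surface $X\subset V$ of the stated degrees. It has maps $\pi_{i}:X\to Y_{i}$ with $\pi_{i}^{*}\cO(1)=\cO(1)$, which are therefore finite.

We check that the ramification divisors $R_{i}$ are smooth. The Jacobian of $\pi_{i}$ is, up to a unit, the determinant of the $3\times3$ matrix of derivatives of the linear forms along the fibres of $V\to Y_{i}$. Consider the manifold of pairs consisting of a point of $V$ and a triple of linear forms vanishing there. We can vary the matrix arbitrarily by changing the forms. So the determinant vanishes transversally on this manifold, except where the corank is at least $2$, which happens in codimension $4$. Since $X$ has dimension $2$, a general $X$ misses that locus, and $R_{i}$ is smooth by Sard's theorem.

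Let $K_{i}$ and $Q_{i}$ be the kernel and cokernel of $d\pi_{i}$ along $R_{i}$. Taking determinants shows that $Q_{i}=K_{i}\otimes\cO(R_{i})$. Apply the Grothendieck--Riemann--Roch formula to the exact sequence of sheaves
$$0\to TX\to\pi_{i}^{*}TY_{i}\to Q_{i}\to0.$$
Since $\ch_{2}(Q_{i})=\deg Q_{i}-\frac12R_{i}^{2}$, we obtain
$$\deg K_{i}=\pi_{i}^{*}\ch_{2}(Y_{i})-\ch_{2}(X)-\tfrac12R_{i}^{2}.$$
(This is a form of the classical count of the cusps of a map between surfaces.) The last two terms do not depend on $i$. For a complete intersection of degrees $d_{k}$ in $\bP^{N}$ we have $\ch_{2}=\frac12(N+1-\sum d_{k}^{2})H^{2}$, so
$$\deg K_{2}-\deg K_{1}=(2+2\mu)H^{2}\neq0.$$
For example, when $\mu=0$ the $Y_{i}$ are K3 surfaces, and the two degrees are $24$ and $72$.

The sections of $K_{X}-\mu H$ which vanish transversally form a connected set. Join the two Jacobians by a path in this set. If all the K\"ahler--Einstein forms along the path were $C^{1}$, then Lemma 6 and Corollary 1 would show that $\deg K$ is constant along it. So every such path contains a section whose form is not $C^{1}$. This proves the first part of Theorem 3.

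\subsection{Smoothing a ramification divisor}

Let $n\geq4$ and let $Y\subset\bP^{n+1}$ be a smooth hypersurface of degree $n+2+\mu$. Take general linear forms $a,b$ and general quadratic forms $q_{1},q_{2}$ on $\bP^{n+1}$. Adjoin two more homogeneous co-ordinates $w_{1},w_{2}$, and define $X\subset\bP^{n+3}$ by the equation of $Y$ together with
$$w_{1}^{2}+aw_{2}=q_{1},\qquad w_{2}^{2}+bw_{1}=q_{2}.$$
The original co-ordinates have no common zero on $X$, so the projection $\pi:X\to Y$ is finite. By Bertini's theorem $X$ is smooth.

Because $n\geq4$, the hypersurfaces defined by $a,b,q_{1},q_{2}$ have a common point in $Y$, at which they meet transversally. Work in an affine chart around the point of $X$ above it. There $w_{1},w_{2},a,b$ can be completed to a system of co-ordinates on $X$ by functions $t_{1},\dots,t_{n-4}$ from $Y$, and
$$\pi=(w_{1}^{2}+aw_{2},\ w_{2}^{2}+bw_{1},\ a,\ b,\ t).$$
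So the ramification divisor $R$ is $\{\det M=0\}$, and $\ker d\pi=\ker M$, where
$$M=\begin{pmatrix}2w_{1}&a\\ b&2w_{2}\end{pmatrix}.$$
Fix a small $\delta>0$. Let $\Sigma$ be the $2$-sphere on which $t=0$ and $M/\delta$ is an orthogonal projection of rank one. The derivative of $\det M$ does not vanish on $\Sigma$, so $\pi^{*}\omega_{Y}$ is admissible there, and it has finite type by Lemma 6. Sending a projection to its kernel identifies $\Sigma$ with $\bP^{1}$, and $K|_{\Sigma}$ with the tautological bundle. Thus $\deg K|_{\Sigma}=-1$.

Suppose that $D_{j}\in|2H|$ are smooth divisors, converging to $R$, whose K\"ahler--Einstein forms are $C^{1}$. The nearby spheres $\Sigma_{j}\subset D_{j}$ lie in a co-ordinate ball of $X$. Since $\dim D_{j}\geq3$, the Lefschetz hyperplane theorem gives $H_{2}(D_{j})\cong H_{2}(X)$, so $\Sigma_{j}$ is homologous to zero in $D_{j}$. The bundle $K_{j}$ is defined on all of $D_{j}$, and hence has degree $0$ on $\Sigma_{j}$. This contradicts Corollary 1. So the form fails to be $C^{1}$ for {\it every} smooth divisor sufficiently close to $R$. The smooth divisors are open and dense in $|2H|$, and the proof of Theorem 3 is complete.

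\section{Further questions}

Our arguments show that singular points exist, but they do not describe them. In Section 5.2 the sphere $\Sigma_{j}$ is of the kind which links the vanishing cycle of a three-dimensional node. This suggests, although we have not proved it, that the singular set typically has real codimension $3$ in $D$, like the set where two eigenvalues of a Hermitian matrix coincide. That would fit with the difference between the two halves of Theorem 2. On a surface one would then expect a smooth solution for generic $F$, with singularities appearing on walls, across which the number of cusps changes. It would be interesting to find the local model on such a wall, and the best H\"older exponent for $\alpha$ there.

We have also treated only the first of the densities $|s|^{2k}$. Theorem 1 allows multiple zeros, but Lemma 5 does not extend to all $k$. For example, the finite map
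$$(y,z)\mapsto(y^{2}+2z^{2},\ y^{3}+3yz^{2})$$
has Jacobian $-12z^{3}$, and the pull-back of the flat metric is a smooth form which vanishes at the origin. We expect that smoothness can fail for every $k$, but a proof along the present lines would need to take account of points of this kind.

\end{document}
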